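\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\{\!\{#1\}\!\}}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}

\title{Entropy--stable and locally energy--stable discontinuous Galerkin approximation of arbitrary order for flows with variable density, and an order barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a high--order scheme can be entropy stable without creating the spurious instabilities of density waves found by Gassner, Sv\"ard and Hindenlang. For every polynomial degree $N$ we construct a discontinuous Galerkin spectral element method for the compressible Euler equations on periodic curvilinear meshes. It conserves mass, momentum and energy, satisfies the physical entropy inequality in each element, and has truncation error $O(h^N)$. Its linearization obeys energy estimates of the same form as the linearized Euler equations. On density waves of any amplitude and resolution, the density stays positive, the scheme is a contraction in the Hellinger distance, and no perturbation grows exponentially. The same mass flux applies to incompressible flow with artificial compressibility. We also prove that a state--dependent norm is needed: a conservative scheme, linear or not, that is entropy stable or positivity preserving and contracts density waves in $L^2$ is at most first--order accurate.

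\medskip\noindent\textbf{Keywords:} Entropy stability, Local energy stability, Discontinuous Galerkin, Summation--by--parts, Variable density, Order barrier.
\end{abstract}

\section{Introduction}

In this work we ask whether a high--order scheme can be entropy stable and also refrain from amplifying perturbations that the differential equations do not amplify. The second property is called local energy stability, or local linear stability. Its standard test is the density wave, a flow with constant velocity and pressure that carries a variable density.

The Discontinuous Galerkin Spectral Element Method (DGSEM) is made entropy stable by combining summation--by--parts with two--point fluxes \cite{FC,GWK}. Manzanero et al.\ \cite{M} did this for incompressible flow with variable density and artificial compressibility. Their scheme transports density waves linearly and stably, but its entropy estimate assumes a positive density, which the scheme does not guarantee. For the compressible Euler equations, entropy conservation leads to a logarithmic mean in the mass flux. Gassner, Sv\"ard and Hindenlang \cite{GSH} discovered that such schemes can amplify perturbations of a density wave exponentially. Ranocha and Gassner \cite{RG} showed that preserving pressure equilibrium is not a cure.

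The problem has since been approached through upwind summation--by--parts operators \cite{SD}, entropy correction viscosities \cite{Chan} and adaptive volume terms \cite{Doe}, and its practical effect is examined in \cite{BZ}. Convergence of entropy--stable schemes to smooth solutions is now known \cite{WDZ,Ran,CLS}, but this does not exclude spurious growth on a given mesh. We know of no high--order entropy--stable scheme for the Euler equations that has been proved stable about all discrete density waves, and of no proof that such a scheme cannot exist.

We prove that the answer depends on the norm. In the norm $\int\delta\rho^2/\rho$ given by the Hessian of the entropy, such schemes exist at every order (Theorems \ref{th:ent}--\ref{th:acc}). They converge for contact discontinuities of arbitrary strength, including vacuum, with no limiter. In the unweighted $L^2$ norm, they do not exist beyond first order (Theorem \ref{th:barrier}). The new ingredient of the construction is a volume dissipation that rotates the modes of the square root of the density into its mean. It is conservative, contractive, entropy dissipative and of high order at once.

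Several other ingredients are known. Square roots of the density and geometric means appear in \cite{GQ,Roz}, the kinetic energy preserving momentum flux in \cite{Jam}, the mean used for the pressure in \cite{Win}, and fluxes for potential temperature in \cite{Art}. Our dissipation was suggested by the Hellinger contractivity of the Derrida--Lebowitz--Speer--Spohn equation \cite{JP,MRSS}. The barrier is in the spirit of \cite{God,CT}, and its last step is the familiar loss of accuracy at extrema under a strict maximum principle \cite{ZS}.

Sec.~\ref{sec:gov} derives the continuous estimates, and Sec.~\ref{sec:dg} defines the scheme. We prove stability in Sec.~\ref{sec:stab}. Sec.~\ref{sec:acc} treats accuracy and the barrier. The algebraic inequality behind the construction is proved in the appendices.

\section{Governing equations. Continuous stability analysis}\label{sec:gov}

We consider the nondimensional Euler equations for an ideal gas with $\gamma>1$ on the torus $(\mathbb R/2\pi\mathbb Z)^d$, $d\le3$. The total energy is $E=\frac12\rho|u|^2+p/(\gamma-1)$. Define
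\[
\vt=p^{1/\gamma},\qquad z=\sqrt{\rho/\vt},\qquad e(\vt)=\frac{\vt^\gamma}{\gamma-1},\qquad \chi=e'(\vt),
\]
so that $\mathrm dp=\vt\,\mathrm d\chi$. Smooth solutions satisfy
\begin{equation}\label{eq:euler}
\rho_t+\nabla\cdot(\rho u)=0,\qquad (\rho u)_t+\nabla\cdot(\rho u\otimes u)+\nabla p=0,\qquad \vt_t+\nabla\cdot(\vt u)=0,
\end{equation}
and hence $z_t+u\cdot\nabla z=0$.

\subsection{Entropy analysis}

Up to the factor $\gamma$, the usual mathematical entropy $-\rho\log(p\rho^{-\gamma})$ is
\[
\eta=\rho\log z^2,\qquad\text{with}\qquad \eta_\rho=\log z^2+1,\quad \eta_\vt=-z^2 .
\]
Admissible solutions satisfy $\eta_t+\nabla\cdot(\eta u)\le0$. A \emph{density wave} is a solution with constant $u$ and $p$. On density waves the equations reduce to $\rho_t+u\cdot\nabla\rho=0$, and $\eta$ is $\rho\log\rho$ plus a constant multiple of $\rho$.

\subsection{Local energy analysis}

We measure the acoustic and entropy parts of a solution of the linearized equations by
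\[
X^2=\int\rho|\delta u|^2+e''(\vt)\,\delta\vt^2,\qquad Y^2=\int\vt\,\delta z^2 .
\]
If $\delta\vt=0$, then $Y^2=\frac14\int\delta\rho^2/\rho$. Integration by parts gives
\begin{align*}
\frac12\ddt X^2&=\int-\rho\,\delta u\cdot(\delta u\cdot\nabla)u+\frac{2\delta z}{z}\,\delta u\cdot\nabla p-\frac{\gamma-1}{2}e''\delta\vt^2\,\nabla\cdot u,\\
\frac12\ddt Y^2&=-\int\vt\,\delta z\,\delta u\cdot\nabla z .
\end{align*}
Let $\cA$ bound $|\nabla u|+|\nabla\vt|$ and let $\cB$ bound $|\nabla z|$. Then
\begin{equation}\label{eq:cont}
\ddt X^2\le C\cA\,X(X+Y),\qquad \ddt Y^2\le C\cB\,XY .
\end{equation}
Thus a density gradient alone causes no exponential growth. About a density wave, $X$ is constant and $Y$ grows at most linearly. This is the structure that we reproduce discretely.

\section{Discontinuous Galerkin approximation}\label{sec:dg}

\subsection{Summation--by--parts form of the DGSEM}

Let $\xi_0,\dots,\xi_N$ be the Gauss--Lobatto points, $N\ge1$, with weights $\omega_i$ and differentiation matrix $D$. The matrix $Q=\operatorname{diag}(\omega)D$ satisfies $Q+Q^T=\operatorname{diag}(-1,0,\dots,0,1)$. We set $S=Q-Q^T$.

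We use conforming tensor product meshes of size $h\le1$. The element maps have Jacobians $J\ge ch^d$, and their derivatives of order $k\ge1$ are $O(h^k)$. Node $i$ has position $x_i$ and mass $m_i$, the product of $J$ and its quadrature weights.

A \emph{line} is a set of $N+1$ nodes of one element along one reference direction. We index its nodes by $0,\dots,N$. On a line, $n_i$ denotes the discrete contravariant metric vector of that direction, multiplied by the transverse quadrature weights. We assume that these vectors approximate the exact ones to $O(h^{N+d-1})$, give matching normals on faces, and satisfy the discrete metric identities \cite{Kop}.

There are two kinds of \emph{edges} $ij$. A volume edge joins any two nodes of a line. An interface edge joins the two nodes at the same point of a face. We write $\jp f=f_j-f_i$ and $\av f=(f_i+f_j)/2$. On volume edges we set $c_{ij}=S_{ij}\av n$. On interface edges, $c_{ij}=\pm n_i$ is the weighted normal pointing out of the element of $i$. The metric identities take the form
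\begin{equation}\label{eq:metric}
c_{ij}=-c_{ji},\qquad\sum_jc_{ij}=0,
\end{equation}
where $\sum_j$ runs over the edges at $i$. In this notation the split--form DGSEM with two--point flux $f^\#$ reads $m_iU_i'+\sum_jf^\#(U_i,U_j)\cdot c_{ij}=0$.

\subsection{Numerical fluxes}

Let $\tilde\vt=\jp p/\jp\chi$, which is a smooth symmetric mean of $\vt_i$ and $\vt_j$. Let $\alpha_{ij}=|c_{ij}|$ on interface edges and $\alpha_{ij}=0$ on volume edges. The scheme is
\begin{align}
m_i\rho_i'&=-\sum_jF_{ij},& F_{ij}&=z_iz_j(\Theta_{ij}+\Gamma_{ij}),\label{eq:rho}\\
m_i\vt_i'&=-\sum_j\Theta_{ij}+H_i,& \Theta_{ij}&=\tilde\vt\av u\cdot c_{ij}-\alpha_{ij}\jp\chi,\label{eq:theta}\\
m_i(\rho u)_i'&=-\sum_j\big(F_{ij}\av u+\av pc_{ij}-\alpha_{ij}\jp u\big),& H_i&=\frac1{2\chi_i}\sum_j\alpha_{ij}\big(|\jp u|^2+\jp\chi^2\big).\label{eq:mom}
\end{align}
The term $H_i\ge0$ returns as heat the energy dissipated at interfaces. It remains to define the antisymmetric coefficients $\Gamma_{ij}$. On interface edges we take
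\begin{equation}\label{eq:Gint}
\Gamma_{ij}=\lambda_{ij}\Big(\frac{z_i}{z_j}-\frac{z_j}{z_i}\Big),\qquad\lambda_{ij}=\tfrac12\big(\Theta_{ij}^2+|c_{ij}|^2\big)^{1/2}.
\end{equation}

\subsection{Volume dissipation}

Fix a line. Let $\langle f,g\rangle=\frac12\sum_i\omega_if_ig_i$, and let $P_0=1,P_1,\dots,P_N$ be the orthonormal polynomials for this product, with $\deg P_l=l$. Put
\[
\bar z=\langle z,1\rangle,\qquad w=z/\bar z-1,\qquad\hat w_l=\langle w,P_l\rangle .
\]
Whatever the density ratio, $w$ lies in the bounded set $\cW=\{w:\langle w,1\rangle=0,\ w_i>-1\}$. For $0\le k\le N$ and $1\le l\le N$, define
\[
\mu_0=2N+1,\qquad\mu_k=2(N+1-k)\ \ (k\ge1),\qquad q_{kl}=\max(\mu_k/l,\,2),
\]
and
\begin{equation}\label{eq:G}
G^k_i(w)=C_{k0}\frac{w_i^{2N+1}}{1+w_i}+\sum_{l=1}^NC_{kl}|\hat w_l|^{q_{kl}-2}\hat w_l\,P_l(\xi_i),
\end{equation}
with positive constants $C_{kl}$ fixed in Lemma \ref{lem} below. The function $y^{2N+1}/(1+y)$ is increasing for $y>-1$. Hence $G^k$ is $C^1$ and monotone: for variations $\delta w$ within $\cW$,
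\begin{equation}\label{eq:mono}
\langle\delta G^k,\delta w\rangle\ge0 .
\end{equation}

On the line we have $\Theta_{ij}=S_{ij}a_{ij}$, where $a_{ij}=\tilde\vt\av u\cdot\av n$. We expand
\[
a_{ij}=\sum_{r,s=0}^N\hat a_{rs}P_r(\xi_i)P_s(\xi_j)
\]
and group the indices into the sets $I_k=\{(r,s):\min(r+s,N)=k\}$. The volume dissipation is
\begin{equation}\label{eq:Gvol}
\Gamma_{ij}=\frac{\omega_i\omega_j}4(G_i-G_j),\qquad G=\sum_{k=0}^N\nu_kG^k(w),\qquad\nu_k=\Big(h^{2(N+d-1)}+\sum_{I_k}\hat a_{rs}^2\Big)^{1/2}.
\end{equation}
The coefficients $\nu_k$ and $\lambda_{ij}$ do not depend on $z$. The right--hand side of the scheme is $C^1$ on states with positive density and pressure.

To choose the constants, we introduce
\begin{align*}
\Delta(x,y)&=y^2-x^2-2xy\log(y/x),\\
T_{rs}(w)&=\frac12\sum_{i,j}S_{ij}P_r(\xi_i)P_s(\xi_j)\,\Delta(1+w_i,1+w_j),\\
\cD(G,w)&=\sum_{i<j}\frac{\omega_i\omega_j}4(1+w_i)(1+w_j)(G_i-G_j)\log\frac{1+w_i}{1+w_j}.
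\end{align*}
As we shall see, $T_{rs}$ is the entropy error of the geometric mean, and $\cD$ is the entropy removed by \eqref{eq:Gvol}.

\begin{lemma}\label{lem}
There are constants $C_{kl}>0$, depending only on $N$, such that
\[
2\,\cD\big(G^k(w),w\big)\ge\sum_{(r,s)\in I_k}|T_{rs}(w)|\qquad\text{for all }w\in\cW,\ 0\le k\le N .
\]
\end{lemma}

The proof is given in Appendices \ref{app:A} and \ref{app:B}. With these constants the scheme is fully defined.

\section{Stability analysis}\label{sec:stab}

Combining \eqref{eq:metric}--\eqref{eq:mom}, we obtain the evolution of $u$ and $z$:
\begin{align}
m_i\rho_iu_i'&=-\sum_j\Big(\tfrac12F_{ij}\jp u+\tfrac12\jp pc_{ij}-\alpha_{ij}\jp u\Big),\label{eq:u}\\
2m_i\vt_iz_i'&=-\sum_j\big(\Theta_{ij}\jp z+\Gamma_{ij}z_j\big)-z_iH_i.\label{eq:z}
\end{align}

\subsection{Conservation and entropy stability}

\begin{theorem}\label{th:ent}
The scheme is locally conservative for mass, momentum and total energy. For all states with positive density and pressure, and every element $K$,
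\[
\ddt\sum_{i\in K}m_i\eta_i+\sum_{\substack{\text{interface edges }ij\\ i\in K}}\mathcal H_{ij}\le0,\qquad\mathcal H_{ij}=\av{\eta_\rho}F_{ij}+\av{\eta_\vt}\Theta_{ij}.
\]
The flux $\mathcal H_{ij}$ is antisymmetric and consistent with $\eta u\cdot c_{ij}$.
\end{theorem}

\begin{proof}
The mass and momentum fluxes are antisymmetric. By the chain rule and \eqref{eq:metric}, $m_iE_i'=-\sum_j\mathcal F_{ij}$, with
\[
\mathcal F_{ij}=\tfrac12F_{ij}\,u_i\cdot u_j+\chi_i\Theta_{ij}+\tfrac12\jp pu_i\cdot c_{ij}-\alpha_{ij}u_i\cdot\jp u-\tfrac12\alpha_{ij}\big(|\jp u|^2+\jp\chi^2\big).
\]
Since $\tilde\vt\jp\chi=\jp p$, we have $\mathcal F_{ij}+\mathcal F_{ji}=0$. For equal states, $\mathcal F_{ij}=(E+p)u\cdot c_{ij}$.

For the entropy, the chain rule gives
\[
m_i\eta_i'+\sum_j\mathcal H_{ij}=\frac12\sum_j\Pi_{ij}-z_i^2H_i,
\]
where
\[
\Pi_{ij}=F_{ij}\jp{\log z^2}-\Theta_{ij}\jp{z^2}=-\Theta_{ij}\Delta(z_i,z_j)+z_iz_j\Gamma_{ij}\jp{\log z^2}.
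\]
The heat term has the right sign. On a line, $\Delta$ is homogeneous of degree two and $\nu_k\ge|\hat a_{rs}|$ for $(r,s)\in I_k$. Lemma \ref{lem} therefore gives
\[
\sum_{i<j}\Pi_{ij}=-\bar z^2\Big(\sum_{r,s}\hat a_{rs}T_{rs}(w)+2\sum_k\nu_k\cD(G^k,w)\Big)\le0 .
\]
On an interface edge, the logarithmic mean $L=\jp{z^2}/\jp{\log z^2}$ lies between $z_iz_j$ and $\av{z^2}$. Hence $0\le L-z_iz_j\le\frac12\jp z^2\le\frac12|\jp{z^2}|$, and
\[
\Pi_{ij}=-\Theta_{ij}(L-z_iz_j)\jp{\log z^2}-\lambda_{ij}\jp{z^2}\jp{\log z^2}\le0,
\]
because $\lambda_{ij}\ge|\Theta_{ij}|/2$. We conclude by summing over $i\in K$.
\end{proof}

\subsection{Local energy stability}

We now linearize about an arbitrary solution of the scheme, resolved or not. Define
\[
X^2=\sum_im_i\big(\rho_i|\delta u_i|^2+e''(\vt_i)\delta\vt_i^2\big),\qquad Y^2=\sum_im_i\vt_i\,\delta z_i^2,
\]
\[
\cA=\max_{\rm edges}\frac{|\jp u|+|\jp\vt|}h,\qquad\cB=\max_{\rm edges}\frac{|\jp z|}h .
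\]

\begin{theorem}\label{th:lin}
Suppose that the nodal values of the base flow lie in a compact set $\mathcal K$ of states with positive density and pressure. Every solution of the linearized scheme satisfies
\begin{equation}\label{eq:disc}
\ddt X^2\le C\cA\,X(X+Y),\qquad\ddt Y^2\le C(\cA+\cB)\,XY .
\end{equation}
The constant $C$ depends only on $N$, $\gamma$, $\mathcal K$ and the mesh regularity constants.
\end{theorem}

\begin{proof}
Each node has boundedly many edges, and $m_i\approx h^d$. On $\mathcal K$, the quantities $F$, $\Theta$, $\nu_k$, $\lambda$ and their first derivatives with respect to the nodal states are $O(h^{d-1})$. Since $G^k(0)=0$, both $\Gamma_{ij}$ and its derivatives with respect to $(u,\vt)$ are $O(h^d\cB)$. Both $H_i$ and its first derivatives are $O(h^d\cA)$. It follows from \eqref{eq:metric}, \eqref{eq:theta}, \eqref{eq:u} and \eqref{eq:z} that
\[
u_i'=O(\cA),\qquad\vt_i'=O(\cA),\qquad z_i'=O(\cA+\cB).
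\]
Sums of local products of perturbations are estimated below by the Cauchy--Schwarz inequality.

\emph{Entropy part.} Let $\delta_z\Gamma$ be the variation of $\Gamma$ at fixed $(u,\vt)$. The linearization of \eqref{eq:z} is
\[
2m_i\vt_i\,\delta z_i'=-\sum_j\big(\Theta_{ij}\jp{\delta z}+\Gamma_{ij}\delta z_j+\delta_z\Gamma_{ij}z_j\big)-\delta z_iH_i+R_i .
\]
By the bounds above, $|R_i|$ is at most $Ch^d(\cA+\cB)$ times the largest value of $|\delta u|+|\delta\vt|$ at $i$ and its neighbours. Multiply by $\delta z_i$, add $\delta z_i^2$ times \eqref{eq:theta}, and sum over $i$. The terms with $H$ cancel, and those with $\Theta$ and $\Gamma$ cancel by antisymmetry. We obtain
\begin{equation}\label{eq:Y}
\ddt Y^2=-\sum_{\rm edges}\delta_z\Gamma_{ij}\,(\delta z_i\,z_j-\delta z_j\,z_i)+\sum_iR_i\,\delta z_i .
\end{equation}
For an interface edge, put $r=z_i/z_j$. Its term in the first sum is $\lambda_{ij}(1+r^{-2})z_j^2\,\delta r^2\ge0$. The terms of one line add up to
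\[
\bar z\langle\delta_zG,\delta z\rangle-\delta\bar z\,\langle\delta_zG,z\rangle=\bar z^2\langle\delta_zG,\delta w\rangle\ge0,
\]
by \eqref{eq:mono}. This proves the second inequality.

\emph{Acoustic part.} Linearize \eqref{eq:u}, multiply by $\delta u_i$, and use \eqref{eq:rho}. The terms containing $F_{ij}$ cancel by antisymmetry. Those containing $\delta F_{ij}\jp u$ or $\delta\rho_iu_i'$ carry a factor $\cA$. Therefore
\begin{equation}\label{eq:X1}
\frac12\ddt\sum_im_i\rho_i|\delta u_i|^2=-\sum_{\rm edges}\Big(\jp{\delta p}\av{\delta u}\cdot c_{ij}+\alpha_{ij}|\jp{\delta u}|^2\Big)+O(\cA)X(X+Y).
\end{equation}
Similarly, multiplying the linearization of \eqref{eq:theta} by $\delta\chi_i=e''(\vt_i)\delta\vt_i$ gives
\begin{equation}\label{eq:X2}
\frac12\ddt\sum_im_ie''\delta\vt_i^2=\sum_{\rm edges}\jp{\delta\chi}\Big(\tilde\vt\av{\delta u}\cdot c_{ij}+\delta\tilde\vt\av u\cdot c_{ij}-\alpha_{ij}\jp{\delta\chi}\Big)+O(\cA)X^2 .
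\end{equation}
Put $b=|\delta\vt_i|+|\delta\vt_j|$. Since $\delta p=\vt\,\delta\chi$, we have $\tilde\vt\jp{\delta\chi}=\jp{\delta p}+O(h\cA)b$. The first terms of \eqref{eq:X1} and \eqref{eq:X2} thus cancel up to $O(\cA)X^2$. Since $\tilde\vt$ is a smooth symmetric mean, $\delta\tilde\vt=\av{\delta\vt}+O(h\cA)b$, and so
\[
\jp{\delta\chi}\,\delta\tilde\vt\av u=\tfrac12\jp{e''\delta\vt^2u}+O(h\cA)b^2 .
\]
By \eqref{eq:metric}, $\sum_{\rm edges}\jp f\cdot c_{ij}=0$ for every nodal vector field $f$. The remaining terms in \eqref{eq:X1} and \eqref{eq:X2} are nonpositive, which proves the first inequality.
\end{proof}

Suppose that $\cA>0$ and $\cB$ are bounds valid on a time interval. By \eqref{eq:disc}, the norm $X+\sqrt{\cA/(\cA+\cB)}\,Y$ grows at an exponential rate of at most $C\sqrt{\cA(\cA+\cB)}$. This is the bound that \eqref{eq:cont} gives for the Euler equations, up to the constant. It tends to zero with the velocity and pressure gradients, however rough the density is.

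\subsection{Density waves}

\begin{theorem}\label{th:wave}
On any mesh, take constant $u$, constant $p>0$ and arbitrary positive nodal densities as initial data.
\begin{enumerate}
\item The solution exists for all $t\ge0$, and $u$ and $p$ remain constant. The density is bounded above and away from zero, uniformly in time.
\item For any two such solutions with the same $u$ and $p$, the squared Hellinger distance
\[
\sum_im_i\big(\sqrt{\rho_i}-\sqrt{\tilde\rho_i}\big)^2
\]
is nonincreasing.
\item Every solution of the linearized scheme satisfies $X(t)\le X(0)$ and $Y(t)\le Y(0)+CtX(0)$. Here $C$ depends on the mesh and the base flow, but not on $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For constant $u$ and $p$, the right--hand sides of \eqref{eq:theta} and \eqref{eq:u} vanish. Hence $u$ and $p$ stay constant, and so do $\Theta_{ij}$, $\nu_k>0$ and $\lambda_{ij}>0$. In the next estimates, $c$ and $C$ are positive constants that may depend on the mesh, $u$ and $p$, but not on the density.

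A line through $i$ contributes to $m_i\rho_i'$ the amount
\[
-z_i\sum_j\Theta_{ij}z_j-\frac{\omega_i}2z_i\big(\bar zG_i-\langle G,z\rangle\big).
\]
On $\cW$ we have $z_j\le C\bar z$ and $|\langle G,z\rangle|\le C\bar z$. Also $-G_i\ge c/(1+w_i)-C$, because $(1+y^{2N+1})/(1+y)$ is a polynomial. The contribution is therefore at least $c\bar z^2-C\bar zz_i$. An interface edge contributes $\lambda_{ij}(z_j^2-z_i^2)-\Theta_{ij}z_iz_j$. Young's inequality now gives
\[
\rho_i'\ge c\sum_j\rho_j-C\rho_i=:(M\rho)_i .
\]
In particular $\rho_i(t)\ge e^{-Ct}\rho_i(0)$. Mass conservation gives an upper bound, so the solution is global. The off--diagonal entries of $M$ are nonnegative and the edge graph is connected. Hence all entries of $e^M$ are positive, and $\rho(t+1)\ge e^M\rho(t)$. For $t\ge1$, each $\rho_i(t)$ is thus at least a fixed multiple of the total mass. This proves the first claim.

Write \eqref{eq:z} as $z'=g(z)$. Identity \eqref{eq:Y} with $\delta u=0$ and $\delta\vt=0$ says that $\sum_im_iv_i(Dg(z)v)_i\le0$ for all positive $z$ and all $v$. Integrating along a segment, we find
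\begin{equation}\label{eq:contr}
\sum_im_i(z_i-\tilde z_i)\big(g_i(z)-g_i(\tilde z)\big)\le0,
\end{equation}
which proves the second claim. The third is \eqref{eq:disc} with $\cA=0$, since the base flow stays in a compact set.
\end{proof}

\subsection{Final remarks}\label{sec:final}

The stability of density waves is often tested on the spectrum of the Jacobian. For an unsteady base flow this spectrum depends on the variables. Let $u_0$ be the velocity of the wave, and use the variables $(z,\sqrt\rho\,(u-u_0),\vt)$. The Jacobian at any discrete density wave is then block triangular. By the proof of Theorem \ref{th:lin}, both diagonal blocks are dissipative, so no eigenvalue has positive real part.

The construction also applies to the inviscid artificial compressibility model of \cite{M}, in which the last equation of \eqref{eq:euler} is replaced by $M_0^2p_t+\nabla\cdot u=0$. In the mass flux we set $\vt\equiv1$, so that $z=\sqrt\rho$ and $\Theta_{ij}=\av u\cdot c_{ij}$. We keep the momentum equation \eqref{eq:mom} and use
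\[
M_0^2m_ip_i'=-\sum_j\big(\av u\cdot c_{ij}-\alpha_{ij}\jp p\big).
\]
The entropy of \cite{M} then satisfies
\[
\ddt\sum_i\frac{m_i}2\big(\rho_i|u_i|^2+M_0^2p_i^2\big)=-\sum_{\rm edges}\alpha_{ij}\big(|\jp u|^2+\jp p^2\big),
\]
because the other edge terms are $\jp{pu}\cdot c_{ij}$ and sum to zero. Density waves obey the same equation $z'=g(z)$ as above. About such a wave, the same computation shows that $X^2=\sum_im_i(\rho_i|\delta u_i|^2+M_0^2\delta p_i^2)$ is nonincreasing. The equation for $\delta z$ is dissipative, with a forcing that is linear in $\delta u$. Thus Theorem \ref{th:wave} holds for this model as well.

\section{Accuracy}\label{sec:acc}

\subsection{Convergence}

We write $\|f\|_h^2=\sum_im_if_i^2$.

\begin{theorem}\label{th:acc}
\begin{enumerate}
\item The nodal values of a smooth solution of \eqref{eq:euler} with positive density and pressure satisfy \eqref{eq:rho}--\eqref{eq:mom}, divided by $m_i$, up to $O(h^N)$ at every node. The constant depends on the solution only through its $C^{N+1}$ norm and the lower bounds of $\rho$ and $p$.
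\item For a smooth positive density wave and interpolated initial data,
\[
\big\|\sqrt{\rho_h(t)}-\sqrt{\rho(t)}\big\|_h\le Cth^N\qquad\text{for all }t\ge0,
\]
with $C$ independent of $t$ and $h$.
\item Let $\rho_0\ge0$ be bounded and Riemann integrable, and let $\rho(t,x)=\rho_0(x-ut)$. Take constant $u$ and $p>0$, and $\rho_i(0)=\rho_0(x_i)+h$. Then $\|\sqrt{\rho_h(t)}-\sqrt{\rho(t)}\|_h\to0$ as $h\to0$, uniformly on bounded time intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Interface jumps vanish on the nodal values of a continuous function. Apart from the volume coefficients $\Gamma$, the scheme is then the split form with a smooth, symmetric and consistent flux $f^\#$. By \eqref{eq:metric}, its spatial operator at node $i$ is the sum, over the lines through $i$, of
\[
\sum_jQ_{ij}\big(f^\#(U_i,U_j)-f(U_i)\big)\cdot(n_i+n_j).
\]
The $k$th derivative of the interpolant of $n$ is $O(h^{d-1+k})$. The differentiation error is therefore $O(h^{N+d})$, and this expression equals $\omega_i\,\partial_\xi f\cdot n_i+O(h^{N+d})$. The sum over the lines is $m_i\nabla\cdot f+O(h^{N+d})$.

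It remains to estimate $\Gamma$. Taylor expansion and orthogonality give $\hat w_l=O(h^l)$ and $\nu_k=O(h^{d-1+k})$. Moreover
\[
l(q_{kl}-1)=\max(\mu_k-l,\,l)\ge N+1-k .
\]
Hence $G^k=O(h^{N+1-k})$ and $\Gamma_{ij}=O(h^{N+d})$, as required.

2. By \eqref{eq:contr}, the error grows at most by the time integral of the norm of the truncation error. The latter is $O(h^N)$ uniformly in time, since the exact solution is a translate of its initial value.

3. Given $\epsilon>0$, Riemann integrability provides a smooth positive $\rho^\epsilon_0$ and a continuous $\phi$ with $|\sqrt{\rho_0}-\sqrt{\rho_0^\epsilon}|\le\phi$ and $\|\phi\|_{L^2}\le\epsilon$. Comparing with the translate of $\rho_0^\epsilon$ by means of \eqref{eq:contr}, we get
\[
\big\|\sqrt{\rho_h(t)}-\sqrt{\rho(t)}\big\|_h\le\|\phi\|_h+\|\phi(\cdot-ut)\|_h+C\sqrt h+C_\epsilon th^N .
\]
The two discrete norms of $\phi$ tend to $\|\phi\|_{L^2}$, uniformly in $t$. We let $h\to0$ and then $\epsilon\to0$.
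\end{proof}

\subsection{An order barrier}

We finally show that the weight $1/\rho$ cannot simply be dropped. Consider any scheme that keeps constant $u$ and $p$ constant. It acts on density waves as a system $\rho'=f(\rho)$, with nodes $x_i$ and masses $m_i>0$. We assume nothing about its stencil or its nonlinearity.

Let $(\cdot,\cdot)$ be a fixed inner product with $(1,v)=\sum_im_iv_i$. The discrete $L^2$ product is the main example. Let $r\le1$ be a lower bound for the distance between distinct node positions. For the DGSEM, $r\approx h$.

\begin{theorem}\label{th:barrier}
Let $f$ be continuous on the positive states, conservative and contractive:
\[
\sum_im_if_i(\rho)=0,\qquad\big(f(\rho)-f(\tilde\rho),\rho-\tilde\rho\big)\le0\qquad\text{for all positive }\rho,\tilde\rho .
\]
Assume either that the scheme is entropy stable, $\sum_im_if_i(\rho)\log\rho_i\le0$, or that all solutions with positive data remain positive for all time. Then the following statements hold.
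\begin{enumerate}
\item $f_i(\rho)\ge0$ whenever $\rho_i=\min_j\rho_j$.
\item Let $u\neq0$. For every node $i$ there is a translate $\rho$ of the function $1+\sum_{k=1}^d(1-\cos x^k)$ whose truncation error satisfies
\[
|f_i(\rho)+u\cdot\nabla\rho(x_i)|\ge\frac{r|u|}{2\pi}.
\]
Thus the scheme is at most first--order accurate in the sense of Theorem \ref{th:acc}.
\item If $f$ is differentiable at a constant state, its linearization there is a monotone scheme: the Jacobian has nonnegative off--diagonal entries.
\end{enumerate}
\end{theorem}

For $C^1$ schemes, contractivity is equivalent to local energy stability in the given norm, that is, $(v,Df(\rho)v)\le0$ for all positive $\rho$ and all $v$.

\begin{proof}
1. Fix a constant $c>0$ and a vector $v$. Apply contractivity to $\rho+c+\epsilon v$ and $\rho$, with $\epsilon>0$ small. The constant drops out by conservation, which leaves
\[
\big(f(\rho+c+\epsilon v)-f(\rho),v\big)\le0 .
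\]
Let $\epsilon\to0$. Since $v$ is arbitrary, $f(\rho+c)=f(\rho)$. Hence $f$ extends continuously to all real vectors, and is invariant under the addition of constants.

Suppose that $\rho$ has a strict minimum at $i$ and that $f_i(\rho)<0$. Subtract a constant so that $\rho_i=\epsilon$. This does not change $f$. As $\epsilon\to0$, the entropy production $m_if_i\log\epsilon+O(1)$ becomes positive. Also, for small $\epsilon$ the solution starting at this state reaches $\rho_i=0$ in a time $O(\epsilon)$. Either assumption is contradicted. Non--strict minima follow by continuity.

2. Place the minimum of the stated function at $y=x_i-ru/(4|u|)$. At distance $s$ from $y$, the value of $\rho-1$ lies between $2s^2/\pi^2$ and $s^2/2$. Nodes not located at $x_i$ have $s\ge3r/4$. So $i$ is a minimizing node, and $f_i\ge0$. On the other hand,
\[
u\cdot\nabla\rho(x_i)=\sum_ku^k\sin\frac{ru^k}{4|u|}\ge\frac{r|u|}{2\pi}.
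\]

3. By the first claim and conservation, $f$ vanishes at constant states. Raising the value at a single node $j$ leaves every other node $i$ minimal. Hence $\partial f_i/\partial\rho_j\ge0$.
\end{proof}

On density waves, the scheme of \cite{M} reduces to the linear upwind DGSEM, which is contractive in $L^2$. By Theorem \ref{th:barrier}, no conservative modification, however nonlinear, can make it positive while keeping both that contractivity and an order above one. The scheme of Sec.~\ref{sec:final} avoids this by changing the norm.

Even in the Hellinger distance, some entropy dissipation is unavoidable.

\begin{proposition}\label{prop}
Write a scheme for density waves as $z'=g(z)$, with $z=\sqrt\rho$. Suppose that $g$ is $C^2$ near the constant state $1$ and that $g(1)=0$. If the scheme conserves $\sum_im_i\rho_i$ and $\sum_im_i\rho_i\log\rho_i$ and is a contraction in the Hellinger distance, then $Dg(1)=0$. Such a scheme does not transport small waves.
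\end{proposition}

\begin{proof}
Use the discrete $L^2$ product. Write $g(1+y)=Ly+g_2(y,y)+o(|y|^2)$, with $g_2$ bilinear and symmetric. The two conservation laws give $(z\log z,g(z))=0$, and $z\log z=y+y^2/2+O(|y|^3)$. The quadratic terms show that $L$ is skew.

Contractivity then gives $(v,g_2(y,v))\le0$ for all $y$ and $v$. This expression is linear in $y$, so it vanishes. The form $(v,g_2(y,v'))$ is thus antisymmetric in $v,v'$ and symmetric in $y,v'$, which forces $g_2=0$. The cubic terms now give $\sum_{i,j}m_iL_{ij}y_i^2y_j=0$ for all $y$. Hence $L=0$.
\end{proof}

\section{Summary and conclusions}

We have constructed a DGSEM that combines a geometric mean in the mass flux with a monotone dissipation of the modes of $\sqrt{\rho/\vt}$. We have also identified two stronger requirements that cannot be met. The conclusions are as follows.
\begin{enumerate}
\item Conservation, entropy stability, arbitrary order and local energy stability of all density waves are compatible, on curvilinear meshes and for any density ratio.
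\item About general flows, the linearized scheme satisfies estimates of the same form as the linearized Euler equations.
\item Density waves stay positive, their error bound grows only linearly in time, and contact discontinuities converge.
\item Contractivity in a fixed $L^2$ norm, together with entropy stability or positivity, limits every conservative scheme to first order.
\item No consistent smooth scheme that conserves mass and entropy is a contraction in the Hellinger distance.
\end{enumerate}

The analysis is semi--discrete, periodic and inviscid. For general base flows we do not claim that the constant in \eqref{eq:disc} equals the continuous one. Global existence is proved for density waves only. The constants $C_{kl}$ given by the proof are not optimized, and we report no computations.

\appendix

\section{Entropy error of the geometric mean}\label{app:A}

In both appendices we fix $k$ and write $\mu=\mu_k$, $q_l=q_{kl}$ and
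\[
V(w)=\sum_{l=1}^N|\hat w_l|^{q_l}.
\]
Constants depend only on $N$. Since $q_l\le\mu\le2N+1$, we have $|w|^{2N+1}\le CV$ for small $w$. We also use the following fact:
\begin{equation}\label{eq:holder}
|\hat w_{l_1}\cdots\hat w_{l_n}|\le V\qquad\text{if }V\le1\text{ and }\sum_a\frac1{q_{l_a}}\ge1 .
\end{equation}
Our aim in this appendix is the bound
\begin{equation}\label{eq:A}
|T_{rs}(w)|\le CV(w)\qquad\text{for }w\in\cW,\ (r,s)\in I_k .
\end{equation}

First, every polynomial $\phi(\xi,\xi')$ of total degree at most $2N$ satisfies
\begin{equation}\label{eq:exact}
\sum_{i,j}Q_{ij}\,\phi(\xi_i,\xi_j)=\int_{-1}^1\partial_{\xi'}\phi(\xi,\xi)\,\mathrm d\xi .
\end{equation}
For a monomial $\xi^a\xi'^b$ with $b\le N$, both the differentiation and the quadrature are exact. If $b>N$, then $a<N$, and summation by parts reduces the claim to the previous case. In particular, if $\phi$ is divisible by $(\xi-\xi')^2$, then $\sum_{i,j}S_{ij}\phi(\xi_i,\xi_j)=0$.

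Next, $\Delta(x,y)=2xy(\sinh\tau-\tau)$ with $\tau=\log(y/x)$. Each homogeneous term in the Taylor series of $\Delta$ at $(1,1)$ is therefore divisible by $(x-y)^3$. Substitute
\[
x=1+\sum_l\hat w_lP_l(\xi),\qquad y=1+\sum_l\hat w_lP_l(\xi').
\]
The coefficient of $\hat w_{l_1}\cdots\hat w_{l_n}$ vanishes unless $n\ge3$. It is a polynomial in $(\xi,\xi')$ of total degree at most $\sum_al_a$, and it is divisible by $(\xi-\xi')^3$. By \eqref{eq:exact}, this monomial occurs in the Taylor series of $T_{rs}$ only if
\[
n\ge3\qquad\text{and}\qquad r+s+\sum_al_a\ge2N+1 .
\]
We check that \eqref{eq:holder} applies to all these monomials.
\begin{itemize}
\item If $k=0$, then $1/q_l=l/(2N+1)$ and $\sum_al_a\ge2N+1$.
\item If $k=N$, then all $q_l$ equal $2$, and $n\ge3$.
\item If $0<k<N$, put $M=N+1-k\le N$. Then $1/q_l=\min(l,M)/(2M)$ and $\sum_al_a\ge N+M$. If all $l_a<M$, the sum of the minima is at least $N+M\ge2M$. If some $l_a\ge M$, the other indices add up to at least $M$, because $l_a\le N$. The sum of the minima is again at least $2M$.
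\end{itemize}
The Taylor remainder after degree $2N$ is $O(|w|^{2N+1})=O(V)$. This proves \eqref{eq:A} near $w=0$. Away from $w=0$, the function $V$ is bounded below, while $T_{rs}$ is bounded on $\cW$ because $\Delta$ is bounded on bounded sets. Hence \eqref{eq:A} holds on all of $\cW$.

\section{Entropy removed by the volume dissipation}\label{app:B}

We choose the constants $C_l=C_{kl}$ so that
\begin{equation}\label{eq:B}
\cD\big(G^k(w),w\big)\ge V(w)\qquad\text{on }\cW .
\end{equation}
Since $\cD$ is linear in its first argument, Lemma \ref{lem} then follows from \eqref{eq:A} after multiplying all the constants by one large factor.

Let $\psi(y)=(1+y)\log(1+y)$. The quantity $\cD(G,w)$ is the covariance of $G$ and $\log(1+w)$ for the probability weights $\omega_i(1+w_i)/2$. Therefore
\[
\cD(P_l,w)=\hat w_l+R_l(w),\qquad R_l(w)=\langle\psi(w)-w,P_l\rangle-\hat w_l\langle\psi(w),1\rangle .
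\]
The polynomial $P_l$ is orthogonal to those of lower degree. So every monomial $\hat w_{l_1}\cdots\hat w_{l_n}$ in the Taylor series of $R_l$ has $n\ge2$ and $\sum_al_a\ge l$. With $V_l=\sum_{l'<l}|\hat w_{l'}|^{q_{l'}}$, we claim that for small $w$
\begin{equation}\label{eq:R}
|R_l|^{q_l}\le C\big(V_l+|w|V\big).
\end{equation}
There are three kinds of terms.
\begin{itemize}
\item Suppose that a monomial has an index $l_a\ge l$. It is then bounded by $C|w||\hat w_{l_a}|$. Since $q_l\ge q_{l_a}$, its $q_l$th power is at most $C|w|V$.
\item Suppose that all its indices are below $l$. It is then bounded by $V_l^{\sum_a1/q_{l_a}}$. The function $1/q_l=\min(l/\mu,1/2)$ is nondecreasing and subadditive in $l$, so $\sum_a1/q_{l_a}\ge1/q_l$. Its $q_l$th power is at most $V_l$.
\item The remainder after degree $2N$ is $O(V)$. Its $q_l$th power is $O(|w|V)$, because $q_l\ge2$.
\end{itemize}
This proves \eqref{eq:R}. Using $|x|^{q-1}|y|\le\frac12|x|^q+2^{q-1}|y|^q$, we find a constant $K$ such that, for small $w$,
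\[
|\hat w_l|^{q_l-2}\hat w_l\,\cD(P_l,w)\ge\tfrac12|\hat w_l|^{q_l}-K\big(V_l+|w|V\big).
\]
Define $C_N,\dots,C_1$ in this order by
\[
C_l=4+2K\sum_{l'>l}C_{l'} .
\]
The modal part of \eqref{eq:G} then contributes at least $2V-C|w|V$ to $\cD$. This is at least $V$ for $|w|\le\epsilon$, with some $\epsilon>0$ depending only on $N$.

It remains to treat the first term of \eqref{eq:G}, which is $C_0\beta(w_i)$ with $\beta(y)=y^{2N+1}/(1+y)$. Since $\beta$ is increasing, every term in the sum defining $\cD(\beta(w),w)$ is nonnegative. Hence \eqref{eq:B} holds for $|w|\le\epsilon$ and any $C_0>0$.

For $|w|\ge\epsilon$, let $w_i$ be the smallest nodal value and $w_j$ the largest. Because $w$ has mean zero, $w_i\le-c\epsilon$ and $w_j\ge0$. This pair alone gives
\[
\cD(\beta(w),w)\ge\frac{\omega_i\omega_j}4|w_i|^{2N+1}\,|\log(1+w_i)|\ge c'>0 .
\]
Both $V$ and the modal contribution are bounded on $\cW$, since $\psi$ is bounded there. A sufficiently large $C_0$ therefore gives \eqref{eq:B} for $|w|\ge\epsilon$ as well. This completes the proof of Lemma \ref{lem}. \qed

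\end{document}
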